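\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cond}{\stackrel{\mathcal{D}}{\to}}
\newcommand{\conp}{\stackrel{\mathbb{P}}{\to}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Sighat}{\hat{\boldsymbol{\Sigma}}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfu}{\mathbf{u}}
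\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}

\title{A Short Proof of the Null Limit of the Likelihood Ratio Test\\ for a Change Point in Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Likelihood ratio tests for a change in a covariance matrix compare determinants computed from many overlapping parts of one sample. D\"ornemann and Dette found the limiting null distribution of the resulting min-type statistic when the dimension is proportional to the sample size and the data have more than eight moments. We give a short proof of their theorem, which needs only four moments. It rests on two observations. The covariance kernel is determined by a scalar recursion that can be solved explicitly. The normalized determinant is an exact martingale when observations are deleted one at a time, so tightness follows from finite-dimensional convergence and Doob's inequality. No result on the eigenvalues or resolvents of random matrices is used.
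\end{abstract}

\section{Introduction}

Since the work of \citet{wilks1932}, covariance matrices have been compared by ratios of sample determinants. If the dimension $p$ is proportional to the sample size $n$, the classical $\chi^2$-approximation of these likelihood ratio test (LRT) statistics fails and has to be replaced by a normal one \citep[see][among others]{bai2009,jiangyang2013,doernemann2023}. In change point analysis the place at which to split the sample is unknown, and one needs the joint behavior of the statistics over all splits.

Several authors have studied joint limits of this kind. \citet{kargin2015} and \citet{dumitriu2018} treat linear eigenvalue statistics of overlapping sample covariance matrices. \citet{dd2024a} prove a functional limit theorem for such statistics along a growing sample, assuming twelve moments and Gaussian kurtosis. \citet{bao2026} obtain an invariance principle for sequential Fisher matrices under $4+\delta$ moments by resolvent methods. The null distribution of the minimum of the standardized log-LRT statistics was determined by \citet[Theorem~1]{dd2024b}, and their proof is the only one of which we are aware.

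That proof first passes to sample covariance matrices without empirical centering. It then factorizes the determinants by the Gram--Schmidt procedure and applies a martingale central limit theorem (CLT), a method that goes back to \citet{girko1979} \citep[see also][]{nguyenvu2014,bao2015,wang2018}. Most of the effort goes into two steps. The covariance for two partially overlapping subsamples is computed by repeated Sherman--Morrison expansions, which involve the Mar\v{c}enko--Pastur law and the trace of a product of two dependent inverse matrices. Tightness is obtained from separate moment bounds for the linear, quadratic and remainder terms of a Taylor expansion, and this is where more than eight moments are used.

In this paper, we keep the factorization and the martingale CLT and replace both of these steps. The simplifications are the following.
\begin{itemize}
\item Each Gram--Schmidt step changes a projection by a matrix of rank one. As a result, the normalized trace of the product of the projections belonging to two subsamples satisfies $\theta_{i+1}=\theta_i+\theta_i^2$, up to a negligible error. This recursion gives the covariance for nested, disjoint and partially overlapping subsamples at once.

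\item Tightness requires no moment bounds for increments at finite $n$. The normalized determinant of a sample covariance matrix is a $U$-statistic \citep{vandervaart1965}, and $U$-statistics are reverse martingales \citep{hoeffding1961,berk1966}. For martingales, tightness can be deduced from finite-dimensional convergence, an idea due to \citet{loynes1976} and \citet{aldous1989}. We combine these classical facts and prove the versions we need directly.

\item Empirical centering is handled by adding a row of ones to the data matrix, so no comparison with non-centered matrices is necessary.
\end{itemize}
The argument requires only a finite fourth moment, which is the quantity estimated in the centering term of the statistic.

Section~\ref{sec_result} defines the statistic and states the theorem. Section~\ref{sec_proofs} contains all proofs, including a short one for the consistency of the kurtosis estimator.

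\section{The sequential LRT process and its limit}\label{sec_result}

We observe $\bfy_j=(y_{1j},\ldots,y_{pj})^\top=\Sig_j^{1/2}\bfx_j$ for $1\le j\le n$. Here $\bfx_j=(x_{1j},\ldots,x_{pj})^\top$, and $\Sig_j^{1/2}$ is the symmetric square root of a $p\times p$ covariance matrix, which may depend on $n$. The null hypothesis of no change is
\[
H_0:\ \Sig_1=\ldots=\Sig_n=:\Sig .
\]
Fix $t_0\in(0,1/2]$ and put $T=[t_0,1-t_0]$. We work under the following assumptions.
\begin{enumerate}[label=(A-\arabic*)]
\item\label{a1} $p/n\to y\in(0,t_0)$ as $n\to\infty$.
\item\label{a2} The variables $x_{ij}$ are i.i.d.\ with a continuous distribution function, $\Var(x_{11})=1$ and $\kappa=\E(x_{11}-\E x_{11})^4<\infty$.
\item\label{a3} The eigenvalues of $\Sig$ are bounded away from $0$ and $\infty$, uniformly in $n$.
\end{enumerate}
For $I\subset\{1,\ldots,n\}$, let
\[
\bar\bfy_I=\frac1{|I|}\sum_{j\in I}\bfy_j,\qquad
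\Sighat_I=\frac1{|I|-1}\sum_{j\in I}(\bfy_j-\bar\bfy_I)(\bfy_j-\bar\bfy_I)^\top ,
\]
and write $\bar\bfy=(\bar y_1,\ldots,\bar y_p)^\top$ and $\Sighat$ if $I=\{1,\ldots,n\}$. With $k=\lfloor nt\rfloor$, the LRT statistic for a change at $t\in T$ is given by
\[
2\log\Lambda^{\rm cen}_{n,t}=k\log\det\Sighat_{\{1,\ldots,k\}}+(n-k)\log\det\Sighat_{\{k+1,\ldots,n\}}-n\log\det\Sighat .
\]
Its centering involves $\kappa$. Adapting a proposal of \citet{lopes2019}, \citet{dd2024b} estimate this parameter by $\hat\kappa_n=\max\{3+(\hat\nu_n-2\hat\tau_n)/\hat\omega_n,\,1\}$, where
\begin{gather*}
\hat\tau_n=\tr(\Sighat^2)-\frac1n(\tr\Sighat)^2,\qquad
\hat\omega_n=\sum_{i=1}^p\Big\{\frac1n\sum_{j=1}^n(y_{ij}-\bar y_i)^2\Big\}^2,\\
\hat\nu_n=\frac1{n-1}\sum_{j=1}^n\Big(\|\bfy_j-\bar\bfy\|^2-\frac1n\sum_{l=1}^n\|\bfy_l-\bar\bfy\|^2\Big)^2 .
\end{gather*}
The following version of their consistency result is proved in Section~\ref{sec_kappa}.

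\begin{proposition}\label{prop_kappa}
Under $H_0$ and \ref{a1}--\ref{a3}, we have $\hat\kappa_n\conp\kappa$.
\end{proposition}

Let $c(m)=(m-p-\frac32)\log(1-\frac p{m-1})$ and, again with $k=\lfloor nt\rfloor$,
\begin{align*}
\tilde\mu_{n,t}&=n\,c(n)-k\,c(k)-(n-k)\,c(n-k)-\frac{(\hat\kappa_n-3)p}{2},\\
\sigma_{n,t}^2&=2\log\Big(1-\frac pn\Big)-2\Big(\frac kn\Big)^2\log\Big(1-\frac pk\Big)-2\Big(\frac{n-k}n\Big)^2\log\Big(1-\frac p{n-k}\Big).
\end{align*}

\begin{theorem}\label{thm_main}
Under $H_0$ and \ref{a1}--\ref{a3}, we have
\begin{equation}\label{eq_process}
\Big(\frac{2\log\Lambda^{\rm cen}_{n,t}-\tilde\mu_{n,t}}{n}\Big)_{t\in T}\cond(Z(t))_{t\in T}\quad\text{in }\ell^\infty(T),
\end{equation}
where $Z$ is a centered Gaussian process with continuous paths whose covariance, for $t_1\le t_2$, is
\begin{equation}\label{eq_kernel}
\begin{split}
\sigma(t_1,t_2)={}&2\log(1-y)-2t_1t_2\log\Big(1-\frac y{t_2}\Big)-2(1-t_1)t_2\log\Big(1-\frac{(t_2-t_1)y}{(1-t_1)t_2}\Big)\\
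&-2(1-t_1)(1-t_2)\log\Big(1-\frac y{1-t_1}\Big).
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{eq_min}
M_n^{\rm cen}=\min_{t\in T}\frac{2\log\Lambda^{\rm cen}_{n,t}-\tilde\mu_{n,t}}{n\sigma_{n,t}}\ \cond\ \min_{t\in T}\frac{Z(t)}{\sqrt{\sigma(t,t)}} .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~1 of \citet{dd2024b} is assertion \eqref{eq_min} under the additional condition that $\E|x_{11}|^{4+\delta}<\infty$ for some $\delta>4$. Our proof also allows the law of $x_{11}$ to vary with $n$, provided that the variables $(x_{11}-\E x_{11})^4$ are uniformly integrable. All estimates below are then uniform in $n$, and one argues along subsequences on which the kurtosis converges.
\end{remark}

\section{Proofs under the null hypothesis}\label{sec_proofs}

All statistics above are invariant under a common shift of the observations, so we assume $\E x_{11}=0$. Throughout, $H_0$ and \ref{a1}--\ref{a3} are in force and $n$ is large. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $y$, $t_0$, $\kappa$ and the bounds in \ref{a3}. Besides the inequalities of Doob and Burkholder, we use two textbook theorems.

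\begin{enumerate}[label=(T-\arabic*)]
\item\label{t_clt} \emph{Martingale CLT} \citep[Corollary~3.1 and the subsequent remarks]{hallheyde1980}. For each $n$, let $(d_{n,i},\F_{n,i})_i$ be a finite sequence of square integrable martingale differences. Suppose that $\sum_i\E[d_{n,i}^2\mid\F_{n,i-1}]\conp w$ for a constant $w\ge0$, and that $\sum_i\E[d_{n,i}^2\ind\{|d_{n,i}|>\varepsilon\}]\to0$ for all $\varepsilon>0$. Then $\sum_id_{n,i}\cond\mathcal N(0,w)$.

\item\label{t_weak} \emph{Weak convergence} \citep[Theorems~1.5.4, 1.5.7 and Addendum~1.5.8]{vdvw1996}. Bounded processes $Y_n$ on $T$ converge weakly in $\ell^\infty(T)$ to a process with continuous paths if their finite-dimensional distributions converge and they are asymptotically equicontinuous, that is,
\[
\lim_{h\downarrow0}\limsup_{n\to\infty}\PR\Big(\sup_{|s-t|\le h}|Y_n(s)-Y_n(t)|>\varepsilon\Big)=0\quad\text{for all }\varepsilon>0 .
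\]
\end{enumerate}

\subsection{Proof of Theorem \ref{thm_main}}

Let $\bfz_j=(1,\bfx_j^\top)^\top\in\R^{p+1}$. For a set $I\subset\{1,\ldots,n\}$ with $m>p$ elements, define
\[
\bfK_I=\sum_{j\in I}\bfz_j\bfz_j^\top,\qquad W(I)=\frac{\det\bfK_I}{m(m-1)\cdots(m-p)} .
\]
The numerator is a nonzero polynomial in independent variables without atoms, so $W(I)>0$ almost surely. The Schur complement of the upper left entry $m$ of $\bfK_I$ is $(m-1)\Sig^{-1/2}\Sighat_I\Sig^{-1/2}$, and therefore
\begin{equation}\label{eq_schur}
\det\Sighat_I=\det\Sig\cdot W(I)\prod_{i=1}^p\frac{m-i}{m-1} .
\end{equation}

By a \emph{window} we mean an interval $A=(s,t]\subset(0,1]$ of length $|A|\ge t_0$. Its index set $A_n=\{j: j/n\in A\}$ has $n|A|+O(1)$ elements, so $|A_n|-p$ is of exact order $n$ by \ref{a1}. For windows $A,B$ and $0\le x<1$, put
\[
\rho(A,B)=\frac{|A\cap B|}{|A|\,|B|}\le\frac1{t_0},\qquad V(x)=-2\log(1-x)+(\kappa-3)x,
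\]
and
\[
G_n(A)=\log W(A_n)+\tfrac12V(y/|A|).
\]
Theorem~\ref{thm_main} is a consequence of the next two results, which are proved in Sections~\ref{sec_fidis} and~\ref{sec_tight}.

\begin{theorem}\label{thm_fidis}
Jointly for any finite collection of windows, $G_n(A)\cond G(A)$, where the variables $G(A)$ are centered and jointly Gaussian with $\cov(G(A),G(B))=V(y\rho(A,B))$.
\end{theorem}

\begin{theorem}\label{thm_tight}
The processes $(G_n((0,t]))_{t\in T}$ and $(G_n((t,1]))_{t\in T}$ are asymptotically equicontinuous.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $A$ be a window and $m=|A_n|$. By Stirling's formula,
\[
\sum_{i=1}^p\log\frac{m-i}{m-1}=-p-c(m)-\log\Big(1-\frac p{m-1}\Big)+O(n^{-1}).
\]
Hence \eqref{eq_schur} gives
\[
\log\det\Sighat_{A_n}=\log\det\Sig-p-c(m)-\frac{(\kappa-3)p}{2m}+G_n(A)+o(1),
\]
with a deterministic error that is uniform in $A$. We apply this to $(0,t]$, $(t,1]$ and $(0,1]$. The terms $\log\det\Sig-p$ cancel, and with $k=\lfloor nt\rfloor$ we obtain
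\[
\frac{2\log\Lambda^{\rm cen}_{n,t}-\tilde\mu_{n,t}}n=\frac knG_n((0,t])+\frac{n-k}nG_n((t,1])-G_n((0,1])+\frac{(\hat\kappa_n-\kappa)p}{2n}+o(1).
\]
By Theorems~\ref{thm_fidis} and~\ref{thm_tight}, the two processes on the right have suprema of order $O_\PR(1)$ in absolute value, and the whole right-hand side is asymptotically equicontinuous. Thus Theorem~\ref{thm_fidis}, Proposition~\ref{prop_kappa} and \ref{t_weak} yield \eqref{eq_process} with a continuous version of
\[
Z(t)=t\,G((0,t])+(1-t)\,G((t,1])-G((0,1]).
\]

For $t_1\le t_2$, the covariance of $Z(t_1)$ and $Z(t_2)$ is a sum of nine terms $\pm|A||B|V(y\rho(A,B))$. The summand $(\kappa-3)x$ of $V$ contributes nothing, because $|(0,t_1]\cap B|+|(t_1,1]\cap B|-|B|=0$ for every $B$. The five pairs that involve $(0,1]$ have $\rho=1$ and total weight $-1$, which gives the first term in \eqref{eq_kernel}. The pairs $((0,t_1],(0,t_2])$, $((t_1,1],(0,t_2])$ and $((t_1,1],(t_2,1])$ have
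\[
\rho=\frac1{t_2},\qquad\rho=\frac{t_2-t_1}{(1-t_1)t_2},\qquad\rho=\frac1{1-t_1},
\]
respectively, and give the other three terms. The last pair is disjoint and contributes zero.

Finally, $\sigma^2_{n,t}\to\sigma(t,t)$ uniformly on $T$, and
\[
\sigma(t,t)=2\sum_{l\ge1}\frac{y^l}{l}\big(t^{2-l}+(1-t)^{2-l}-1\big)\ge y^2>0 .
\]
So \eqref{eq_min} follows from Slutsky's lemma and the continuous mapping theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm_fidis} -- finite-dimensional distributions}\label{sec_fidis}

Let $\bfb_0=(1,\ldots,1)^\top$ and $\bfb_i=(x_{i1},\ldots,x_{in})^\top$, $1\le i\le p$, be the rows of the matrix $(\bfz_1,\ldots,\bfz_n)$, and let $\F_i=\sigma(\bfb_0,\ldots,\bfb_i)$. For a window $A$ with $m=|A_n|$, denote by $\bfP_i(A)$ the orthogonal projection of $\R^n$ onto the space of vectors that vanish outside $A_n$ and are orthogonal to $\bfb_0,\ldots,\bfb_{i-1}$. It is $\F_{i-1}$-measurable, hence independent of $\bfb_i$, and it has rank $m-i$ almost surely. Since $\bfK_{A_n}$ is the Gram matrix of the restrictions of $\bfb_0,\ldots,\bfb_p$ to $A_n$, the Gram--Schmidt procedure gives $\det\bfK_{A_n}=m\prod_{i=1}^p\|\bfP_i(A)\bfb_i\|^2$. That is,
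\begin{equation}\label{eq_product}
W(A_n)=\prod_{i=1}^p\big(1+\xi_i(A)\big),\qquad \xi_i(A)=\frac{\bfb_i^\top\bfP_i(A)\bfb_i}{m-i}-1,
\end{equation}
and $\E[\xi_i(A)\mid\F_{i-1}]=0$.

We need two lemmas, whose proofs are given in Section~\ref{sec_aux}. The first collects standard moment facts, and the second identifies the covariance.

\begin{lemma}\label{lem_mom}
Let $\bfx\in\R^d$ have independent entries distributed as $x_{11}$, and put $q(\bfM)=\bfx^\top\bfM\bfx-\tr\bfM$ for deterministic $\bfM\in\R^{d\times d}$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\E(\bfa^\top\bfx)^4\lesssim\|\bfa\|^4$ for all $\bfa\in\R^d$.
\item $\E[q(\bfM)q(\bfN)]=2\tr(\bfM\bfN)+(\kappa-3)\sum_jM_{jj}N_{jj}$ for symmetric $\bfM,\bfN$. In particular, $\E q(\bfM)^2\lesssim\|\bfM\|_F^2$ for every $\bfM$.
\item The family $\{q(\bfM)^2: d\ge1,\ \|\bfM\|_F\le1\}$ is uniformly integrable.
\item If an array $(U_{n,i})_{i\le n}$ is uniformly integrable and adapted to filtrations $(\F_{n,i})_i$, then $n^{-1}\sum_i(U_{n,i}-\E[U_{n,i}\mid\F_{n,i-1}])\conp0$.
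\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem_cov}
For all windows $A$ and $B$,
\[
\sum_{i=1}^p\E[\xi_i(A)\xi_i(B)\mid\F_{i-1}]\conp V(y\rho(A,B)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_fidis}]
The matrix $\sqrt n\,\bfP_i(A)/(m-i)$ has squared Frobenius norm $n/(m-i)\lesssim1$. Applying Lemma~\ref{lem_mom}(c) conditionally on $\F_{i-1}$, we see that the variables $n\xi_i(A)^2$ are uniformly integrable over $n$ and $i$. The same is then true of $nd_i^2$, where $d_i$ is a fixed linear combination of the $\xi_i(A)$ over finitely many windows. Hence
\begin{equation}\label{eq_lindeberg}
\sum_{i=1}^p\E[d_i^2\ind\{|d_i|>\varepsilon\}]\le\max_{i\le p}\E[nd_i^2\ind\{nd_i^2>n\varepsilon^2\}]\to0 .
\end{equation}
By Lemma~\ref{lem_cov}, \ref{t_clt} and the Cram\'er--Wold device, the sums $\sum_i\xi_i(A)$ converge jointly to the variables $G(A)$.

Moreover, $\max_i|\xi_i(A)|\conp0$ by \eqref{eq_lindeberg}, and $\sum_i\xi_i(A)^2\conp V(y/|A|)$ by Lemmas~\ref{lem_mom}(d) and~\ref{lem_cov}. Since $|\log(1+x)-x+x^2/2|\le|x|^3$ for $|x|\le1/2$, it follows from \eqref{eq_product} that $G_n(A)=\sum_i\xi_i(A)+o_\PR(1)$.
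\end{proof}

\subsection{Proof of Theorem \ref{thm_tight} -- asymptotic tightness}\label{sec_tight}

The next lemma is the reverse martingale property mentioned in the introduction. The determinant identity in its proof also underlies the volume sampling algorithm of \citet{derezinski2018}.

\begin{lemma}\label{lem_mart}
Let $I_0\supset I_1\supset\ldots\supset I_N$ be deterministic index sets with $|I_N|>p$, each obtained from its predecessor by deleting one element. Then $L_k=W(I_k)/W(I_0)$, $0\le k\le N$, is a positive martingale with mean one.
\end{lemma}

\begin{proof}
Let $k<N$, $I=I_k$ and $m=|I|$. By the matrix determinant lemma,
\[
\sum_{j\in I}\frac{\det\bfK_{I\setminus\{j\}}}{\det\bfK_I}=\sum_{j\in I}\big(1-\bfz_j^\top\bfK_I^{-1}\bfz_j\big)=m-p-1 .
\]
Thus the $m$ positive ratios $W(I\setminus\{j\})/W(I)$, $j\in I$, have average one. A permutation of the vectors $\bfx_j$, $j\in I$, changes neither the law of the sample nor the values of $L_0,\ldots,L_k$. So these ratios have the same conditional expectation given $L_0,\ldots,L_k$, and it must equal one. One of the ratios is $L_{k+1}/L_k$, and $L_0=1$.
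\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tight}]
Let $A\subset B$ be windows, and consider a chain as in Lemma~\ref{lem_mart} from $I_0=B_n$ to $I_N=A_n$. Since $\rho(A,B)=1/|B|$, Theorem~\ref{thm_fidis} gives
\[
\log L_N\cond\zeta\sim\mathcal N(-w/2,w),\qquad w=V(y/|A|)-V(y/|B|)\lesssim|B|-|A| .
\]
Fix $\varepsilon\in(0,1/4)$ and let $\phi(x)=\max\{|x-1|-\varepsilon,0\}$. The function $\phi(x)-x$ is bounded and continuous on $[0,\infty)$, and $\E L_N=1=\E e^\zeta$. Therefore
\[
\E\phi(L_N)\to\E\phi(e^\zeta)\le\varepsilon^{-3}\,\E(e^\zeta-1)^4\le\varepsilon^{-3}\,\E[\zeta^4e^{4|\zeta|}]\lesssim\varepsilon^{-3}w^2 .
\]
As $\phi$ is convex, $\phi(L_k)$ is a nonnegative submartingale. Also, $|\log x|>4\varepsilon$ implies $|x-1|>2\varepsilon$ and hence $\phi(x)>\varepsilon$. Doob's inequality $\PR(\max_k\phi(L_k)>\varepsilon)\le\E\phi(L_N)/\varepsilon$ now yields
\begin{equation}\label{eq_doob}
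\limsup_{n\to\infty}\PR\Big(\max_{k\le N}|\log W(I_k)-\log W(I_0)|>4\varepsilon\Big)\lesssim\varepsilon^{-4}(|B|-|A|)^2 .
\end{equation}

We may assume $t_0<1/2$. Divide $T$ into $K$ intervals $[s,s']$ of equal length $h$. For each of them apply \eqref{eq_doob} with $A=(0,s]$ and $B=(0,s']$, deleting indices from the right. Two points at distance at most $h$ lie in the same or in adjacent intervals, so a union bound gives
\[
\limsup_{n\to\infty}\PR\Big(\sup_{|t-t'|\le h}\big|\log W((0,t]_n)-\log W((0,t']_n)\big|>16\varepsilon\Big)\lesssim\frac{1}{\varepsilon^{4}K}.
\]
Let $K\to\infty$. Since $t\mapsto V(y/t)$ is uniformly continuous on $T$, the first process is asymptotically equicontinuous. For the second, take $A=(s',1]$ and $B=(s,1]$, and delete indices from the left.
\end{proof}

\subsection{Proofs of the auxiliary results}\label{sec_aux}

\begin{proof}[Proof of Lemma \ref{lem_mom}]
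Replacing $\bfM$ by its symmetric part leaves $q(\bfM)$ unchanged and does not increase $\|\bfM\|_F$, so we may take $\bfM$ symmetric. Parts (a) and (b) follow by expanding the products.

For (c), write $x_j^2-1=w_j+w_j'$, where $w_j$ is $x_j^2\ind\{|x_j|\le K\}$ minus its mean. Then
\[
q(\bfM)=\sum_jd_j+\sum_jM_{jj}w_j',\qquad d_j=M_{jj}w_j+2x_j\sum_{l<j}M_{jl}x_l .
\]
The $d_j$ are martingale differences, and $(\E d_j^4)^{1/2}\le C_K\sum_lM_{jl}^2$ by (a), with $C_K$ independent of $d$ and $\bfM$. The inequalities of Burkholder and Minkowski give $\E(\sum_jd_j)^4\lesssim\E(\sum_jd_j^2)^2\le C_K^2$. The second sum has second moment at most $\E[x_{11}^4\ind\{|x_{11}|>K\}]$. So, uniformly in $d$ and $\bfM$, the variable $q(\bfM)$ is the sum of a term bounded in $L^4$ and a term arbitrarily small in $L^2$. This proves (c).

For (d), split $U_{n,i}$ according to whether $|U_{n,i}|\le K$. By the orthogonality of martingale differences, the average in question has $L^1$-norm at most $Kn^{-1/2}+2\sup_{n,i}\E[|U_{n,i}|\ind\{|U_{n,i}|>K\}]$. Let $n\to\infty$ and then $K\to\infty$.
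\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_cov}]
Put $\rho=\rho(A,B)$, $\bfP_i=\bfP_i(A)$ and $\bfR_i=\bfP_i(B)$. The ranks $r_i=|A_n|-i$ and $s_i=|B_n|-i$ are of exact order $n$ for $1\le i\le p$. By Lemma~\ref{lem_mom}(b),
\begin{equation}\label{eq_condcov}
\E[\xi_i(A)\xi_i(B)\mid\F_{i-1}]=2\theta_i+(\kappa-3)\eta_i,\qquad
\theta_i=\frac{\tr(\bfP_i\bfR_i)}{r_is_i},\quad \eta_i=\frac{\sum_j(\bfP_i)_{jj}(\bfR_i)_{jj}}{r_is_i}.
\end{equation}
Both numerators lie in $[0,r_i]$, so $0\le\theta_i,\eta_i\lesssim n^{-1}$. The matrices $\bfP_1$ and $\bfR_1$ differ from the coordinate projections for $A_n$ and $B_n$ by projections of rank one. Hence both numerators equal $|A_n\cap B_n|+O(1)$ for $i=1$, and
\begin{equation}\label{eq_start}
\theta_1=\rho/n+O(n^{-2}),\qquad\eta_1=\rho/n+O(n^{-2}).
\end{equation}
Below, $O_1(a_n)$ denotes a random variable whose $L^1$-norm is $O(a_n)$, uniformly in $i$.

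\medskip\noindent\textbf{Step 1: one update.}
Fix $1\le i<p$ and drop the index $i$ from $\bfP_i,\bfR_i,r_i,s_i,\bfb_i$ and $\xi_i$. Let $\tilde\bfu=\bfP\bfb/\sqrt r$ and $\tilde\bfv=\bfR\bfb/\sqrt s$, so that $\|\tilde\bfu\|^2=1+\xi(A)$ and $\|\tilde\bfv\|^2=1+\xi(B)$. With the unit vectors $\bfu=\tilde\bfu/\|\tilde\bfu\|$ and $\bfv=\tilde\bfv/\|\tilde\bfv\|$, we have
\begin{equation}\label{eq_update}
\bfP_{i+1}=\bfP-\bfu\bfu^\top,\qquad\bfR_{i+1}=\bfR-\bfv\bfv^\top .
\end{equation}
Let $\bfM$ be an $\F_{i-1}$-measurable matrix with operator norm at most one. The number $\|\tilde\bfu\|\|\tilde\bfv\|$ lies between $1+\xi(A)$ and $1+\xi(B)$, so Lemma~\ref{lem_mom}(b) gives
\[
|\bfu^\top\bfM\bfv-\tilde\bfu^\top\bfM\tilde\bfv|\le\big|1-\|\tilde\bfu\|\|\tilde\bfv\|\big|\le|\xi(A)|+|\xi(B)|=O_1(n^{-1/2}).
\]
Further, $\tilde\bfu^\top\bfM\tilde\bfv=\bfb^\top\bfP\bfM\bfR\bfb/\sqrt{rs}$ and $\|\bfP\bfM\bfR\|_F^2\le n$. Using Lemma~\ref{lem_mom}(b) again, we get
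\begin{equation}\label{eq_bilinear}
\bfu^\top\bfM\bfv=\frac{\tr(\bfP\bfM\bfR)}{\sqrt{rs}}+O_1(n^{-1/2}).
\end{equation}
The two windows may coincide, so \eqref{eq_bilinear} also covers $\bfu^\top\bfM\bfu$ and $\bfv^\top\bfM\bfv$. Next, $u_j^2=\tilde u_j^2-\xi(A)u_j^2\le\tilde u_j^2+|\xi(A)|$, and $\E\tilde u_j^4\lesssim n^{-2}$ by Lemma~\ref{lem_mom}(a). Therefore
\begin{equation}\label{eq_flat}
\sum_ju_j^2v_j^2\le\max_ju_j^2\le\Big(\sum_j\tilde u_j^4\Big)^{1/2}+|\xi(A)|=O_1(n^{-1/2}).
\end{equation}

\medskip\noindent\textbf{Step 2: the recursion.}
We insert \eqref{eq_update} into the definitions of $\theta_{i+1}$ and $\eta_{i+1}$, and apply \eqref{eq_bilinear} and \eqref{eq_flat}. Writing $\diag(\cdot)$ for the diagonal part of a matrix, we find
\begin{align*}
(r-1)(s-1)\theta_{i+1}&=rs\,\theta_i-\bfu^\top\bfR\bfu-\bfv^\top\bfP\bfv+(\bfu^\top\bfv)^2\\
&=(rs-s-r)\theta_i+rs\,\theta_i^2+O_1(n^{-1/2}),\\
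(r-1)(s-1)\eta_{i+1}&=rs\,\eta_i-\bfu^\top\diag(\bfR)\bfu-\bfv^\top\diag(\bfP)\bfv+\sum_ju_j^2v_j^2\\
&=(rs-s-r)\eta_i+O_1(n^{-1/2}).
\end{align*}
Here the relation $\bfu^\top\bfv=\sqrt{rs}\,\theta_i+O_1(n^{-1/2})$ may be squared because $\bfu^\top\bfv$ and $\sqrt{rs}\,\theta_i$ are bounded. Dividing by $(r-1)(s-1)$ and using $\theta_i,\eta_i\lesssim n^{-1}$, we arrive at
\begin{equation}\label{eq_recursion}
\theta_{i+1}=\theta_i+\theta_i^2+O_1(n^{-5/2}),\qquad\eta_{i+1}=\eta_i+O_1(n^{-5/2}).
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Let $g_i=\rho/(n-\rho i)$ for $1\le i\le p$. Since $\rho y<1$, we have $0\le g_i\lesssim n^{-1}$ and $g_{i+1}-g_i=g_ig_{i+1}=g_i^2+O(n^{-3})$. Subtracting this from \eqref{eq_recursion} gives, for some constant $C$,
\[
\E|\theta_{i+1}-g_{i+1}|\le(1+C/n)\,\E|\theta_i-g_i|+Cn^{-5/2}.
\]
Starting from \eqref{eq_start} and iterating at most $n$ times, we obtain $\theta_i=g_i+O_1(n^{-3/2})$. Likewise, $\eta_i=\rho/n+O_1(n^{-3/2})$. Consequently,
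\[
\sum_{i=1}^p\big(2\theta_i+(\kappa-3)\eta_i\big)\conp2\int_0^y\frac{\rho\,dx}{1-\rho x}+(\kappa-3)y\rho=V(y\rho),
\]
and the lemma follows from \eqref{eq_condcov}.
\end{proof}

\subsection{Proof of Proposition \ref{prop_kappa}}\label{sec_kappa}

Let $\tau=\tr(\Sig^2)$, $\omega=\sum_i\Sigma_{ii}^2$ and $e_j=\|\bfy_j\|^2-\tr\Sig=\bfx_j^\top\Sig\bfx_j-\tr\Sig$. By \ref{a3}, $\tau$ and $\omega$ are of exact order $n$. By Lemma~\ref{lem_mom}(b), $\nu:=\E e_1^2=2\tau+(\kappa-3)\omega\lesssim n$. Since $\kappa\ge1$, it suffices to show that $\hat\omega_n-\omega$, $\hat\nu_n-\nu$ and $\hat\tau_n-\tau$ are $o_\PR(n)$. This division into three parts follows \citet{lopes2019} and \citet{dd2024b}.

\medskip\noindent\textbf{The term $\hat\omega_n$.}
Lemma~\ref{lem_mom}(a) gives $\E y_{ij}^4\lesssim1$ and $\E\bar y_i^4\lesssim n^{-2}$. So $a_i=n^{-1}\sum_jy_{ij}^2-\bar y_i^2$ satisfies $\E(a_i-\Sigma_{ii})^2\lesssim n^{-1}$. As $\hat\omega_n=\sum_ia_i^2$, the triangle inequality in $\R^p$ yields $\hat\omega_n^{1/2}=\omega^{1/2}+O_\PR(1)$. Thus $\hat\omega_n=\omega+O_\PR(\sqrt n)$.

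\medskip\noindent\textbf{The term $\hat\nu_n$.}
Let $\bar e$ be the average of the i.i.d.\ variables $e_j$, and let $\tilde\nu=(n-1)^{-1}\sum_j(e_j-\bar e)^2$. We have $\bar e=O_\PR(1)$, and Lemma~\ref{lem_mom}(c) and (d), applied to $e_j^2/n$, give $\tilde\nu=\nu+o_\PR(n)$. Now $\hat\nu_n$ is the sample variance of the numbers $e_j-2\bfy_j^\top\bar\bfy$, and
\[
\E(\bfy_j^\top\bar\bfy)^2=n^{-2}\big(\E\|\bfy_1\|^4+(n-1)\tau\big)\lesssim1 .
\]
The sample standard deviation is a seminorm, so $\hat\nu_n^{1/2}=\tilde\nu^{1/2}+O_\PR(1)$. Thus $\hat\nu_n=\nu+o_\PR(n)$.

\medskip\noindent\textbf{The term $\hat\tau_n$.}
For $\bfS=n^{-1}\sum_j\bfy_j\bfy_j^\top$ we have the identity
\begin{equation}\label{eq_tau}
\|\bfS\|_F^2-\frac1n(\tr\bfS)^2=\frac{n-1}{n^2}\,\tilde\nu+U,\qquad U=\frac1{n^2}\sum_{j\ne l}(\bfy_j^\top\bfy_l)^2 .
\end{equation}
Here $\E U=(1-1/n)\tau$. Only $O(n^3)$ pairs of summands of $U$ share an index, so by Lemma~\ref{lem_mom}(a),
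\[
\Var(U)\lesssim n^{-1}\E(\bfx_1^\top\Sig\bfx_2)^4\lesssim n^{-1}\E\|\Sig\bfx_2\|^4\lesssim n .
\]
Hence the left-hand side of \eqref{eq_tau} equals $\tau+O_\PR(\sqrt n)$. Since $\tr\bfS=O_\PR(n)$, this also shows that $\|\bfS\|_F=O_\PR(\sqrt n)$. Finally, $\Sighat=\frac n{n-1}(\bfS-\bar\bfy\bar\bfy^\top)$ and $\|\bar\bfy\|^2=O_\PR(1)$. Replacing $\bfS$ by $\Sighat$ therefore changes the trace and the Frobenius norm by $O_\PR(1)$, and the left-hand side of \eqref{eq_tau} by $O_\PR(\sqrt n)$. Thus $\hat\tau_n=\tau+O_\PR(\sqrt n)$, which completes the proof. \qed

\end{document}
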